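\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{notation}{Notation}
\newenvironment{proof}{\textit{Proof.}}{\hfill$\square$\par\medskip}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\SQ}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\pica}{\Pi^1_1\text{-}\mathsf{CA}_0}
\newcommand{\Kriz}{K\v{r}\'{\i}\v{z}}

\title{Every gap-condition that well-quasi-orders sequences well-quasi-orders trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gap-condition prescribes onto which labeled paths a labeled edge may be stretched when one finite tree is embedded into another. In this article we determine which gap-conditions give a well-quasi-order. The linearized version always decides: if a transitive gap-condition over an arbitrary set of labels well-quasi-orders the finite sequences, then it well-quasi-orders the finite trees. Both statements are equivalent to an algebraic one, namely that the semigroup generated by the labels is well-quasi-ordered and satisfies a simple condition on periodic words. The theorems of Kruskal, Friedman and \Kriz{} are special cases. The transfer from sequences to trees is unprovable in $\pica$, and it fails if one only tests the paths of a given class of trees.
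\end{abstract}

\section{Introduction}

Embedding theorems for finite trees are one of the main sources of natural independence results. Friedman \cite{Simpson} strengthened Kruskal's theorem \cite{Kruskal} by a gap-condition on finitely many labels and obtained a statement that $\pica$ does not prove. He conjectured a version with ordinal labels, in which every edge has to be mapped to a path whose labels are at least as big as its own. This conjecture was proved by \Kriz{} \cite{Kriz}. Related theorems and their strength were studied by Gordeev \cite{Gordeev90} and Freund \cite{Freund}.

Each of these theorems has a linearized version, in which trees are replaced by sequences. These versions are much easier to analyze \cite{SchuetteSimpson,Gordeev89,Uftring}, and one would like to use them as a guide to the trees. Rathjen, Van der Meeren and Weiermann \cite{RVW} took this approach to maximal order types. They found that the guide is not always reliable: with more than two labels, the addition-free theta functions do not give a maximal linear extension of the linearized ordering. There is a more basic question behind this. Does the linearized version at least tell us \emph{whether a tree theorem holds}?

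We show that it does, for every gap-condition for which embeddings can be composed. Such a condition is given by an ordered semigroup $M$: an edge may be mapped to a path if its label is below the product of the labels on the path. Kruskal's theorem belongs to the trivial semigroup, and the theorems of Friedman and \Kriz{} belong to the ordinals with the operation $\min$. We prove that the trees are well-quasi-ordered if and only if the sequences are. This happens exactly when $M$ is a well-quasi-order and every periodic word has a factor of length at least two whose product dominates its first or its last letter (Theorem~\ref{main}). Nothing else is assumed about $M$. For the ordinals the second condition is trivial, so we also obtain a new proof of \Kriz's theorem.

The closest earlier results concern finite sets of labels. The ordering on sequences was introduced by Bucher, Ehrenfeucht and Haussler \cite{BEH}, who characterized the well-quasi-orders over a finite alphabet by unavoidable factors. Our conditions on periodic words are modeled on theirs. Algebraic descriptions of the finite semigroups concerned were given by Kunc \cite{Kunc} for the discrete order and by Kl\'ima and Kolegar \cite{KK} in general. Trees labeled by a finite monoid occur in the work of Daligault, Rao and Thomass\'e \cite{DRT} and of Dumas and Lopez \cite{DL} on graphs of bounded clique-width. The latter show that, for hereditary classes of such graphs, a failure of labeled well-quasi-ordering already occurs at bounded linear clique-width. For infinitely many labels, Dershowitz and Tzameret \cite{DT} extended \Kriz's theorem to well-quasi-ordered labels, under the assumption that each label is comparable with those of its ancestors. To our knowledge, no characterization was known for infinite semigroups, even for sequences.

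The difficulty with a gap-condition is that a subtree need not embed into the whole tree, so the minimal bad sequence argument of Nash-Williams \cite{NW} breaks down. Friedman and \Kriz{} repair it by using the well-ordering of the labels, which is not available here. We work instead in the compact space of downward closed sets of trees, and we apply the condition on periodic words to words that are put together from paths in \emph{different} trees of a bad sequence. In the last section we show that some use of such words is necessary.

\section{Preliminaries}

\subsection{Well-quasi-orders}

\begin{definition}
An infinite sequence $(x_i)_{i<\omega}$ in a quasi-order is \textbf{bad} if there are no $i<j$ with $x_i\leq x_j$. A quasi-order without bad sequences is a \textbf{well-quasi-order} (hereafter wqo).
\end{definition}

We use without comment that every infinite sequence in a wqo has a weakly increasing infinite subsequence, and that finite products and monotone images of wqo's are wqo's. `Almost all' means all but finitely many.

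\begin{theorem}[Higman \cite{Higman}]
If $X$ is a wqo, then so is the set of finite sequences over $X$, where $x_1\dots x_k\leq y_1\dots y_l$ if there is a strictly increasing $h$ with $x_i\leq y_{h(i)}$ for all $i$.
\end{theorem}

\subsection{Well-quasi-orders with a gap-condition}

\begin{definition}
An \textbf{ordered semigroup} is a semigroup $M$ with a quasi-order such that $a\leq b$ implies $ac\leq bc$ and $ca\leq cb$. We write $M^1$ for $M$ with a new identity $1$, which is comparable only with itself.
\end{definition}

\begin{notation}
Throughout, $M$ is an ordered semigroup and $A\subseteq M$ is a set that generates $M$. The elements of $A$ are called \textbf{letters} and finite sequences of letters are called \textbf{words}. Words are written in boldface, and $w\in M^1$ denotes the product of the letters of $\ww$. A \textbf{factor} of a word consists of consecutive letters.
\end{notation}

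Our trees are finite and rooted, the root is on top, and the immediate successors of each vertex are ordered from left to right. The results for unordered trees follow by choosing such an ordering.

\begin{definition}
Let $Q$ be a quasi-order. Let $\TT(A,Q)$ be the set of trees with edge labels in $A$ and vertex labels in $Q$. Define $s\leq t$ if there is an injective mapping $h$ from the vertices of $s$ to those of $t$ which preserves the root, nearest common ancestors and the left-to-right order, such that
\begin{enumerate}
\item the label of each vertex $v$ is $\leq$ the label of $h(v)$,
\item the label of each edge $vv'$ is $\leq$ the product of the edge labels on the path from $h(v)$ down to $h(v')$.
\end{enumerate}
\end{definition}

\begin{definition}
The \textbf{linearized version} $\SQ(A)$ is the set of nonempty words, where $a_1\dots a_n\leq\ww$ if $\ww=\ww_1\dots\ww_n$ for nonempty words $\ww_i$ with $a_i\leq w_i$.
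\end{definition}

Both relations are quasi-orders, because multiplication is monotone. There is no loss of generality in working with semigroups. Suppose we are given any set $A$ and any relation $a\lhd\ww$, which says that an edge with label $a$ may be mapped to a path with the nonempty sequence of labels $\ww$. Put $a_1\dots a_n\leq\ww_1\dots\ww_n$ if $a_i\lhd\ww_i$ for all $i$. We call $\lhd$ a \textbf{gap-condition} if this relation is reflexive and transitive. In that case the nonempty words form an ordered semigroup under concatenation, and $a\leq\ww$ means $a\lhd\ww$.

The classical examples are the following. For $n>0$, let $M_n$ be $\{0,\dots,n-1\}$ with the usual order and the operation $\min$, and let $Q_n$ be the same set ordered by equality.

\begin{theorem}[Friedman, see Simpson \cite{Simpson}]\label{friedman}
The statement `$\TT(M_n,Q_n)$ is a wqo for all $n$' is not provable in $\pica$.
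\end{theorem}

Friedman's own formulation uses only vertex labels. It follows from the statement above by giving each edge the label of its lower end.

\begin{theorem}[\Kriz{} \cite{Kriz}]\label{kriz}
If $M$ is an ordinal with the operation $\min$ and $Q$ has one element, then $\TT(M,Q)$ is a wqo.
\end{theorem}

We will not use Theorem~\ref{kriz}, and Theorem~\ref{friedman} is only needed for Corollary~\ref{independence}.

\section{The linearized version and periodic words}

\begin{definition}
A word $\ww$ \textbf{absorbs} $c\in M^1$ if $\ww=\mathbf p\,a\,\mathbf q$ for a letter $a$ and possibly empty words $\mathbf p,\mathbf q$ such that
\[a\leq a\,q\,c\,p\,a.\]
It is \textbf{self-absorbing} if it absorbs $w^k$ for some $k\geq0$.
\end{definition}

So $\ww$ is self-absorbing if some letter of $\ww$ is below the product of a factor of $\ww\ww\ww\dots$ which runs from this letter to the same position in a later copy of $\ww$. This notion is invariant under cyclic permutations and is left-right symmetric. Our main result is the following.

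\begin{theorem}\label{main}
Let $M$ be an ordered semigroup generated by $A$. The following assertions are equivalent.
\begin{enumerate}
\item $\TT(A,Q)$ is a wqo for every wqo $Q$.
\item $\SQ(A)$ is a wqo.
\item $M$ is a wqo, and every nonempty word has a power with a factor $b_1\dots b_l$, where $l\geq2$, such that $b_1\leq b_1\cdots b_l$ or $b_l\leq b_1\cdots b_l$.
\item $M$ is a wqo, and every nonempty word is self-absorbing.
\end{enumerate}
\end{theorem}

We first prove the implications that do not involve branching. For finite alphabets they go back to \cite{BEH}.

\begin{lemma}\label{easy}
In Theorem~\ref{main}, we have $1\Rightarrow2\Rightarrow3\Rightarrow4$.
\end{lemma}
\begin{proof}
For $1\Rightarrow2$, view a word as a tree without branching, and give its last vertex a label that is incomparable with the common label of the others.

Assume $2$. Then $M$ is a wqo, since $\ww\mapsto w$ is monotone and onto. Given $\ww$, take $0<i<j$ with $\ww^i\leq\ww^j$. Consider the first letter of $\ww^i$ that is mapped to a factor of length at least two. All earlier letters are mapped to single letters, so this factor begins with the letter under consideration. This yields $3$.

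Assume $3$. We show by induction on $n$ that $\ww=a_1\dots a_n$ is self-absorbing. By symmetry and after a cyclic permutation, we may assume that
\[a_1\leq w^r a_1\cdots a_j,\qquad\text{where } r\geq0,\ 1\leq j\leq n \text{ and } rn+j\geq2.\]
If $j=1$, we are done. Otherwise the shorter word $\ww'=a_1a_{j+1}\dots a_n$ is self-absorbing. So one of its letters $a_i$ is below the product of a factor of a power of $\ww'$ which runs from the position of $a_i$ to the same position in a later copy. In this factor, replace the first letter of each copy of $\ww'$ by $\ww^ra_1\dots a_j$, unless it is the last letter of the factor. The product weakly increases, and we obtain a factor of a power of $\ww$ which runs from position $i$ to position $i$ in a later copy.
\end{proof}

We will use assertion $4$ in the following form.

\begin{lemma}\label{loop}
Assume that every nonempty word is self-absorbing. Let $\ww_1,\dots,\ww_n$ be nonempty words, where $n\geq1$, and let $z=w_1\cdots w_n$. Then there are $r$ and $k\geq1$ such that $\ww_r$ absorbs
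\[(w_{r+1}\cdots w_n)\,z^k\,(w_1\cdots w_{r-1}).\]
\end{lemma}
\begin{proof}
Write $\ww_1\dots\ww_n=\mathbf p\,a\,\mathbf q$ with $a\leq aqz^kpa$. Applying this inequality twice yields $a\leq aqz^{2k+1}pa$, so we can assume $k\geq1$. Let $\ww_r$ be the word that contains this occurrence of $a$.
\end{proof}

\section{From self-absorbing words to trees}

In this section, we prove $4\Rightarrow1$. Assume $4$, let $Q$ be a wqo, and suppose for a contradiction that $t_0,t_1,\dots$ is a bad sequence in $\TT(A,Q)$. We keep only the labels that occur in these trees and the semigroup that they generate. So $A$, $M$ and $Q$ are countable.

The plan is as follows. We move down the trees $t_i$ from one bad sequence of subtrees to another, along paths that we call safe. In Subsection~\ref{down} we show that infinitely many such moves have a limit, and we deduce that some limit type can be approached again and again. In Subsection~\ref{up} we carry out as many of these approaches as the finite trees allow. Reading the resulting paths from the bottom up, we find that one more was possible.

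\subsection{Planted trees and their types}

\begin{definition}
A \textbf{planted tree} is a pair $(a,t)$ with $a\in M$ and $t\in\TT(A,Q)$. We view it as $t$ with a new unlabeled root, which is joined to the old one by an edge with label $a$, and we order the set $\PP$ of planted trees accordingly. So $(a,s)\preceq(b,t)$ if there is a vertex $v$ of $t$ such that $s$ is $\leq$ the subtree at $v$ and $a\leq bp$, where $p\in M^1$ is the product of the labels from the root of $t$ down to $v$. For $p\in M^1$, put $p\,(a,t):=(pa,t)$.
\end{definition}

\begin{notation}
A \textbf{child} of an edge $e$ is an edge that starts at the lower end of $e$. Let $X_e$ be the planted tree given by the label of $e$ and the subtree at its lower end. If $e$ is equal to $d$ or lies below $d$, then $[d,e]$ is the path of edges from $d$ to $e$, and $[d,e)$ is this path without $e$. The products of their labels are $\mu[d,e]$ and $\mu[d,e)$.
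\end{notation}

\begin{lemma}\label{planted}
\begin{enumerate}
\item If $p\leq p'$ and $X\preceq X'$, then $pX\preceq p'X'$.
\item $\mu[d,e)\,X_e\preceq X_d$.
\item If $e$ has label $a$ and $a\leq pa$, then $X_e\preceq pX_e$.
\item If $(X_{e_i})_{i<\omega}$ is bad, then there are $i_0<i_1<\dots$ and children $e'_n$ of $e_{i_n}$ such that $(X_{e'_n})_{n<\omega}$ is bad.
\end{enumerate}
\end{lemma}
\begin{proof}
The first three assertions are immediate. The fourth is the usual step from \cite{NW}. If the planted trees at the children of all $e_i$ formed a wqo, then Higman's theorem, together with the fact that $M$ and $Q$ are wqo's, would yield $i<j$ with $X_{e_i}\preceq X_{e_j}$. So there is a bad sequence of such planted trees. As each $e_i$ has finitely many children, a subsequence is as required.
\end{proof}

\begin{definition}
A \textbf{type} is a downward closed subset of $\PP$. The type of an edge $e$ is $\tau(e):=\{Y:Y\preceq X_e\}$. For types $\al$ and $\be$, let
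\[\La(\al,\be):=\{p\in M^1: pY\in\al\text{ for all }Y\in\be\}.\]
\end{definition}

The types form a closed subset of the Cantor space $2^{\PP}$, hence a compact metric space with a countable base of clopen sets. See \cite{CP} for the use of this topology in wqo theory. The set $\La(\al,\be)$ is downward closed, and we have
\[1\in\La(\al,\al),\qquad \La(\al,\be)\,\La(\be,\ga)\subseteq\La(\al,\ga),\qquad \mu[d,e)\in\La(\tau(d),\tau(e)).\]

\begin{lemma}\label{semi}
Any two types $\al,\be$ have neighborhoods $U,V$ such that $\La(\al',\be')\subseteq\La(\al,\be)$ for all $\al'\in U$ and $\be'\in V$.
\end{lemma}
\begin{proof}
Otherwise there are $\al_n\to\al$, $\be_n\to\be$ and $p_n\in\La(\al_n,\be_n)\setminus\La(\al,\be)$. As $M^1$ is a wqo, we can assume $p_0\leq p_n$ for all $n$. Then $p_0\in\La(\al_n,\be_n)$. If $Y\in\be$, then for almost all $n$ we have $Y\in\be_n$ and so $p_0Y\in\al_n$. Hence $p_0Y\in\al$. This shows $p_0\in\La(\al,\be)$, a contradiction.
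\end{proof}

\subsection{Threads, safe paths and witnesses}

\begin{definition}
A \textbf{thread} is a function $f$ on an infinite set $D(f)\subseteq\omega$ such that $f(i)$ is an edge of $t_i$ and the types $\tau(f(i))$ converge. Their limit is denoted by $\tau(f)$. The thread is \textbf{bad} if $X_{f(i)}\notin\tau(f)$ for all $i\in D(f)$.
\end{definition}

If we choose one edge in each of infinitely many $t_i$ and their planted trees form a bad sequence, then by compactness a subsequence is a bad thread. Conversely, if $f$ is a bad thread, then each $X_{f(i)}$ is below only finitely many $X_{f(j)}$, so a subsequence of these planted trees is bad. Hence Lemma~\ref{planted} yields that every bad thread $f$ has a \textbf{bad child}, that is, a bad thread $g$ such that $g(i)$ is a child of $f(i)$ for all $i\in D(g)$. The same argument, applied to the roots of the $t_i$, shows that bad threads exist.

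If $f$ and $g$ are threads and $g(i)$ is equal to or below $f(i)$ for almost all $i\in D(g)$, then Lemma~\ref{semi} yields
\begin{equation}\label{along}
\mu[f(i),g(i))\in\La(\tau(f),\tau(g))\quad\text{for almost all }i\in D(g).
\end{equation}

\begin{definition}
Let $\sigma\subseteq\PP$. A downward path with edges $x_1,\dots,x_n$ is \textbf{$\sigma$-safe} if
\[X_{x_j}\not\preceq\mu[x_j,x_n]\,Y\qquad\text{for all $j$ and all }Y\in\sigma.\]
For bad threads $f$ and $g$, write $f\rightsquigarrow g$ if, for almost all $i\in D(g)$, the edge $f(i)$ is defined, $g(i)$ lies strictly below it, and $[f(i),g(i))$ is $\tau(g)$-safe.
\end{definition}

\begin{lemma}\label{trans}
The relation $\rightsquigarrow$ is transitive. If $g$ is a bad child of the bad thread $f$, then $f\rightsquigarrow g$.
\end{lemma}
\begin{proof}
Let $f\rightsquigarrow g\rightsquigarrow h$, let $i\in D(h)$ be large and let $Y\in\tau(h)$. We only have to consider an edge $x$ of $[f(i),g(i))$. By (\ref{along}), $Y':=\mu[g(i),h(i))\,Y$ lies in $\tau(g)$. Hence $X_x\not\preceq\mu[x,g(i))\,Y'=\mu[x,h(i))\,Y$.

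For the second assertion, let $i\in D(g)$ be large and let $Y\in\tau(g)$. By (\ref{along}), $\mu[f(i),g(i))\,Y$ lies in the downward closed set $\tau(f)$, which does not contain $X_{f(i)}$.
\end{proof}

Being bad is a property of infinite sequences. The next notion is an approximation to it inside a single tree.

\begin{definition}
Let $f$ be a bad thread, $i\in D(f)$ and $\ga$ a type. A \textbf{$\ga$-witness for $f$} in $t_i$ is a pair $(d,x)$ of edges, with $x$ equal to or below $f(i)$ and with $d$ on $[f(i),x]$, such that
\begin{enumerate}
\item[(W1)] $\mu[d,x)\,X_x\notin\ga$,
\item[(W2)] $[f(i),x]$ is $\sigma$-safe for $\sigma=\{Y:\mu[d,x]\,Y\in\ga\}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{use}
Let $I\subseteq\omega$ be infinite. For $i\in I$, let $(d_i,x_i)$ be a $\ga$-witness in $t_i$ for some bad thread, and assume $\tau(d_i)\to\ga$. Then there is a bad thread $g$ such that $g(i)$ is a child of $x_i$ for all $i\in D(g)$. Moreover, $f\rightsquigarrow g$ holds for every $f$ for which almost all $(d_i,x_i)$ are $\ga$-witnesses.
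\end{lemma}
\begin{proof}
We can assume that $\tau(x_i)$ converges to some $\be$. By (\ref{along}), $\mu[d_i,x_i)\in\La(\ga,\be)$ for almost all $i$, and then (W1) yields $X_{x_i}\notin\be$. So almost all $x_i$ form a bad thread. Let $g$ be a bad child of it. By (\ref{along}) again, $\mu[d_i,x_i]\in\La(\ga,\tau(g))$ for almost all $i\in D(g)$. This says that $\tau(g)$ is contained in the set $\sigma$ of (W2). Hence $[f(i),g(i))=[f(i),x_i]$ is $\tau(g)$-safe.
\end{proof}

Witnesses are produced by absorption.

\begin{lemma}\label{make}
Let $f$ be a bad thread, let $[f(i),e)$ be $\sigma$-safe and let $d$ be an edge of this path. Assume that the word of labels on $[d,e)$ absorbs an element $c$ such that $cY\in\sigma$ for all $Y\in\ga$. If $x$ is the edge that carries the absorbing letter, then $(d,x)$ is a $\ga$-witness for $f$.
\end{lemma}
\begin{proof}
Write the word as $\mathbf p\,a\,\mathbf q$, where $a$ is the label of $x$ and $a\leq aqcpa$. Then
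\[X_x\preceq aqcp\,X_x=\mu[x,e)\,(cp\,X_x).\]
By safety, $cp\,X_x\notin\sigma$. Hence $p\,X_x\notin\ga$, which is (W1).

For (W2), let $y$ be an edge of $[f(i),x]$ and assume $paY\in\ga$. Then $cpaY\in\sigma$ and
\[\mu[y,x]\,Y=\mu[y,x)\,aY\preceq\mu[y,x)\,aq\,(cpaY)=\mu[y,e)\,(cpaY).\]
By safety, $X_y$ is not below the right side, so it is not below the left side.
\end{proof}

\subsection{The downward limit}\label{down}

\begin{lemma}\label{limit}
Assume $f_0\rightsquigarrow f_1\rightsquigarrow\dots$ and $\tau(f_r)\to\ga$. Then there are pairs $(d_i,x_i)$ in infinitely many $t_i$ such that $\tau(d_i)\to\ga$ and, for each $r$, almost all of them are $\ga$-witnesses for $f_r$. Consequently, there is a bad thread $g$ with $f_r\rightsquigarrow g$ for all $r$.
\end{lemma}
\begin{proof}
Put $\ga_r:=\tau(f_r)$. By Lemma~\ref{trans} and (\ref{along}), we can choose $i_0<i_1<\dots$ such that the following holds for $i=i_r$.
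\begin{itemize}
\item The edges $f_0(i),\dots,f_{r+1}(i)$ are defined, each lies strictly below the previous one, and $[f_j(i),f_{r+1}(i))$ is $\ga_{r+1}$-safe for all $j\leq r$.
\item The word $\ww_r$ on $[f_r(i),f_{r+1}(i))$ satisfies $w_r\in\La(\ga_r,\ga_{r+1})$.
\item The distance between $\tau(f_r(i))$ and $\ga_r$ is less than $2^{-r}$.
\end{itemize}
We claim that for infinitely many $r$ the word $\ww_r$ absorbs an element of $\La(\ga_{r+1},\ga)$. For every such $r$, Lemma~\ref{make} yields a pair with first edge $f_r(i_r)$ that is a $\ga$-witness for each of $f_0,\dots,f_r$. So the claim implies the first assertion, and the second then follows from Lemma~\ref{use}.

By Lemma~\ref{semi}, for every $r$ there is $n(r)\geq r$ with
\[y_r:=w_r\cdots w_{n(r)}\in\La(\ga_r,\ga),\]
and every sufficiently large $R$ satisfies $w_r\in\La(\ga,\ga)$ for all $r\geq R$. Fix such an $R$. As $M$ is a wqo, there are $m\geq R$ and $l>n(m)$ with $y_m\leq y_l$. Then $y_m\in\La(\ga_l,\ga)$, and hence
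\[z:=w_m\cdots w_{l-1}=y_m\,(w_{n(m)+1}\cdots w_{l-1})\in\La(\ga_l,\ga).\]
By Lemma~\ref{loop}, there are $k\geq1$ and $r$ with $m\leq r<l$ such that $\ww_r$ absorbs
\[(w_{r+1}\cdots w_{l-1})\;z\;(z^{k-1}w_m\cdots w_{r-1})\in\La(\ga_{r+1},\ga_l)\,\La(\ga_l,\ga)\,\La(\ga,\ga).\]
This element lies in $\La(\ga_{r+1},\ga)$. Since $r\geq R$, the claim follows.
\end{proof}

\begin{lemma}\label{recurrent}
There are a bad thread $f$ and a type $\ga$ with the following property. Whenever $f\rightsquigarrow g$ and $U$ is a neighborhood of $\ga$, there is $h$ with $g\rightsquigarrow h$ and $\tau(h)\in U$.
\end{lemma}
\begin{proof}
Let $B_0,B_1,\dots$ be a base of the space of types. Say that $g$ \emph{reaches} $B_n$ if there is $h$ with $g\rightsquigarrow h$ and $\tau(h)\in B_n$. Start with any bad thread $f_0$. Choose $f_{n+1}$ with $f_n\rightsquigarrow f_{n+1}$, and if possible such that $f_{n+1}$ does not reach $B_n$. Apply Lemma~\ref{limit} to a subsequence whose types converge. This yields $f$ with $f_n\rightsquigarrow f$ for all $n$. Let $\ga$ be the type of a bad child of $f$.

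If $\ga\in B_n$, then $f_{n+1}$ reaches $B_n$. By the choice of $f_{n+1}$, every $g$ with $f_n\rightsquigarrow g$ reaches $B_n$. This includes every $g$ with $f\rightsquigarrow g$.
\end{proof}

\subsection{The upward limit}\label{up}

Fix $f$ and $\ga$ as in Lemma~\ref{recurrent}, and let $U_0\supseteq U_1\supseteq\dots$ be a base of clopen neighborhoods of $\ga$.

\begin{definition}
A \textbf{witness of rank $k$} is a $\ga$-witness $(d,x)$ for $f$ in some $t_i$ with $i\geq k$ such that $\tau(d)\in U_k$. It lies \textbf{under} an edge $e$ if $d$ lies strictly below $e$.
\end{definition}

\begin{lemma}\label{ranks}
\begin{enumerate}
\item There are witnesses of every rank.
\item Let $\eta$ be any type, and let $(d_i,x_i)$ be $\eta$-witnesses for $f$ in infinitely many $t_i$, with $\tau(d_i)\to\eta$. Then for every $k$ there is a witness of rank $k$ under some $x_i$.
\item For every $k$ there is $k'>k$ such that, for every witness $(d,x)$ of rank $k'$, there is a witness of rank $k$ under $x$.
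\end{enumerate}
\end{lemma}
\begin{proof}
Let $f\rightsquigarrow g$. Lemma~\ref{recurrent} yields a chain $f\rightsquigarrow g\rightsquigarrow h_0\rightsquigarrow h_1\rightsquigarrow\dots$ with $\tau(h_n)\to\ga$. By Lemma~\ref{limit}, for every $k$ there is a witness of rank $k$ that is also a $\ga$-witness for $g$. In particular, its first edge is equal to or below some $g(i)$. The first assertion follows by taking a bad child of $f$ for $g$. The second follows by taking the thread $g$ given by Lemma~\ref{use}.

If the third assertion fails for $k$, then there are witnesses $(d,x)$ of arbitrarily large rank without a witness of rank $k$ under $x$. We can choose them in distinct trees and with ranks tending to infinity. This contradicts the second assertion for $\eta=\ga$.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{main}.}
By Lemma~\ref{easy}, it remains to derive a contradiction from the assumptions of this section. Choose $k_0<k_1<\dots$ such that $k_{r+1}$ is related to $k_r$ as in the third assertion of Lemma~\ref{ranks}.

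For each $n$, pick a new tree $t_i$ that contains a witness of rank $k_n$. In this tree, choose witnesses $(d_r(i),x_r(i))$ of rank $k_r$ for $r=n,n-1,\dots,0$, where for $r<n$ the $r$-th witness lies under $x_{r+1}(i)$. At each step take $x_r(i)$ as far from the root as possible. Then
\begin{equation}\label{final}
\text{there is no witness of rank $k_r$ under $x_r(i)$.}
\end{equation}
For $r\geq1$, let $e_r(i)$ be the child of $x_r(i)$ on the way to $d_{r-1}(i)$. By compactness and a diagonal argument, there is an infinite set $I$ of such indices $i$ along which
\[\tau(d_r(i))\to\de_r\quad\text{and}\quad\tau(e_r(i))\to\eta_r\qquad\text{for every }r\geq1.\]
Since $\de_r\in U_{k_r}$, we have $\de_r\to\ga$. For $r\geq1$ and almost all $i\in I$, let $\ww_r(i)$ be the nonempty word on $[e_{r+1}(i),e_r(i))$. Its product is $v_r(i)\,u_r(i)$, where
\[v_r(i):=\mu[e_{r+1}(i),d_r(i))\quad\text{and}\quad u_r(i):=\mu[d_r(i),e_r(i))=\mu[d_r(i),x_r(i)].\]
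Call the pair $(r,i)$ \emph{productive} if $\ww_r(i)$ absorbs an element $c$ with
\[u_r(i)\,c\in\La(\ga,\eta_{r+1}).\]

\textit{Step 1: for each $r$, only finitely many pairs $(r,i)$ are productive.} By (W2), the path $[f(i),e_r(i))$ is $\sigma$-safe for $\sigma=\{Y:u_r(i)Y\in\ga\}$. If $(r,i)$ is productive, then $cY\in\sigma$ for all $Y\in\eta_{r+1}$. So Lemma~\ref{make} yields an $\eta_{r+1}$-witness for $f$ with first edge $e_{r+1}(i)$. If this happened for infinitely many $i\in I$, then the second assertion of Lemma~\ref{ranks} would give a witness of rank $k_{r+1}$ under some $e_{r+1}(i)$, and hence under $x_{r+1}(i)$. This contradicts (\ref{final}).

\medskip

\textit{Step 2: a word from different trees.} For each $r\geq1$, choose $i_r\in I$ so large that $(r,i_r)$ is not productive and that, by (\ref{along}),
\[u_r:=u_r(i_r)\in\La(\de_r,\eta_r)\quad\text{and}\quad v_r:=v_r(i_r)\in\La(\eta_{r+1},\de_r).\]
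Put $\ww_r:=\ww_r(i_r)$. Then
\[w_r=v_ru_r\in\La(\eta_{r+1},\eta_r)\quad\text{and}\quad b_r:=u_{r+1}v_r\in\La(\de_{r+1},\de_r).\]
By Lemma~\ref{semi}, for every $r$ there is $n(r)\geq r$ with
\[y_r:=b_{n(r)}\cdots b_{r+1}b_r\in\La(\ga,\de_r),\]
and there is $R$ such that $b_r\in\La(\ga,\ga)$ for all $r\geq R$. As $M\times M$ is a wqo, there are $m\geq R$ and $l>n(m)$ with $y_m\leq y_l$ and $u_m\leq u_l$. Put
\[b:=b_{l-1}\cdots b_m\quad\text{and}\quad z:=w_{l-1}\cdots w_m.\]
We have $b\in\La(\ga,\ga)$. Since $b=(b_{l-1}\cdots b_{n(m)+1})\,y_m$ and $y_m\in\La(\ga,\de_l)$, we also have $b\in\La(\ga,\de_l)$. Furthermore, $u_mz\leq u_lz=b\,u_m$, which yields
\[u_mz^k\leq b^ku_m\leq b^ku_l\qquad\text{for all }k.\]

Now apply Lemma~\ref{loop} to the words $\ww_{l-1},\dots,\ww_m$, in this order. There are $k\geq1$ and $r$ with $m\leq r<l$ such that $\ww_r$ absorbs
\[c:=(w_{r-1}\cdots w_m)\,z^k\,(w_{l-1}\cdots w_{r+1}).\]
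We compute
\begin{align*}
u_r\,c&=(b_{r-1}\cdots b_m)\,u_mz^k\,(w_{l-1}\cdots w_{r+1})\\
&\leq(b_{r-1}\cdots b_m\,b^{k-1})\;b\;u_l\;(w_{l-1}\cdots w_{r+1}).
\end{align*}
The four factors on the last line lie in $\La(\ga,\ga)$, $\La(\ga,\de_l)$, $\La(\de_l,\eta_l)$ and $\La(\eta_l,\eta_{r+1})$, respectively. Hence $u_rc\in\La(\ga,\eta_{r+1})$. So $(r,i_r)$ is productive, contrary to the choice of $i_r$.\hfill$\square$

\section{Consequences}

\begin{corollary}\label{two}
Assume that $M$ is a wqo and that $a\leq ab$ or $b\leq ab$ holds for all $a,b\in A$. Then $\TT(A,Q)$ is a wqo for every wqo $Q$.
\end{corollary}
\begin{proof}
Assertion $3$ of Theorem~\ref{main} holds with $l=2$.
\end{proof}

For an ordinal with the operation $\min$, this gives Theorem~\ref{kriz} with arbitrary well-quasi-ordered vertex labels, and so it gives the theorems of Kruskal and Friedman as well. The next corollary is an example in which the length of the factors in assertion $3$ can be unbounded.

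\begin{corollary}
Let $F:\omega\to\omega$ be weakly increasing. Every infinite sequence of trees with edge labels in $\omega$ contains two members such that the earlier one embeds into the later one as follows. An edge with label $n$ is mapped to a path whose labels are at least $n$, and this path has either one edge or more than $F(n)$ edges.
\end{corollary}
\begin{proof}
Let $M$ consist of the pairs $(n,l)$ with $l\geq1$, and let $A$ consist of those with $l=1$. Put $(n,l)(n',l'):=(\min\{n,n'\},l+l')$. Define $(n,l)\leq(n',l')$ if $n\leq n'$ and either $l'=l$ or $l'\geq l+F(n)$. As $F$ is weakly increasing, this is an ordered semigroup. It is a wqo, because every sequence has a subsequence in which $n$ increases weakly and $l$ is constant or tends to infinity. In a word $\ww$, a letter with minimal $n$ shows that $\ww$ absorbs $w^k$ for large $k$.
\end{proof}

\begin{corollary}
Assume that $M$ is a wqo. Then the assertions of Theorem~\ref{main} hold if and only if $\SQ(A_0)$ is a wqo for every finite $A_0\subseteq A$. For finite $M$, it is decidable whether they hold.
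\end{corollary}
\begin{proof}
The first claim holds because a word has only finitely many letters. For finite $M$, the words without a factor as in assertion $3$ form a regular language, which is closed under factors and can be computed from $M$ and $A$. By the pumping lemma, it contains all powers of some nonempty word if and only if it is infinite. The latter is decidable.
\end{proof}

\begin{corollary}\label{independence}
The following true statement is not provable in $\pica$: for every finite ordered semigroup $M$, if $\SQ(M)$ is a wqo, then $\TT(M,Q)$ is a wqo for every finite $Q$.
\end{corollary}
\begin{proof}
By Theorem~\ref{friedman}, it suffices to show in $\pica$ that $\SQ(M_n)$ is a wqo for all $n$. We use $\Pi^1_1$-induction on $n$ and argue as in \cite{SchuetteSimpson}. The case $n=1$ is trivial. Write a word over $M_{n+1}$ as $\ww_0\,0\,\ww_1\,0\dots0\,\ww_k$, with possibly empty blocks $\ww_j$ over $\{1,\dots,n\}$. By the induction hypothesis, the blocks form a wqo, where the empty block is comparable only with itself. This settles the words with $k=0$. For the others, compare the first blocks, compare the last blocks, and apply Higman's theorem, which is provable in $\aca$, to the remaining blocks. Each $0$ can be mapped to the whole factor between the images of its two neighboring blocks.
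\end{proof}

\section{The paths of a class of trees}

Theorem~\ref{main} assumes that \emph{all} words are well-quasi-ordered. One might hope that a given class of trees is a wqo as soon as its own paths are, at least if arbitrary vertex labels are allowed on these paths. We show that this is false.

\begin{theorem}
There are a gap-condition and an infinite antichain of trees $T_0,T_1,\dots$ with two vertex labels such that the following holds for every wqo $Q$. The downward paths of the trees $T_q$, with their vertices labeled arbitrarily from $Q$, form a wqo under the embeddings that preserve both endpoints.
\end{theorem}
\begin{proof}
The letters are $s,a_1,a_2,\dots$. Let $s\lhd\ww$ hold only for $\ww=s$. Let $a_j\lhd\ww$ hold if $\ww$ begins with some $a_i$ and ends with some $a_k$, where $i,k\geq j$, and where $i>j$ or $k>j$ if $\ww$ has more than one letter. The indices at the two ends of an image cannot decrease under a further embedding. It follows that $\lhd$ is a gap-condition.

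The tree $T_q$ has a spine with vertices $v_0,\dots,v_q$ and edge labels $a_1,\dots,a_q$, where $v_0$ is the root. For $1\leq j\leq q$, an edge with label $s$ leads from $v_j$ to the root of a copy of $T_{j-1}$. The vertex $v_q$ has label $1$ and the other vertices of the spine have label $0$. These two labels are incomparable.

We show by induction on $q$ that $T_q\leq T_{q'}$ yields $q=q'$. For $1\leq j\leq q$, the image of $v_j$ is the lower end of an edge with some label $a_k$. The edge with label $s$ at $v_j$ cannot be stretched, so $T_{j-1}\leq T_{k-1}$, and hence $k=j$. Therefore the image of each spine edge $a_j$ both begins and ends with $a_j$, so it is a single edge. Thus the spine is mapped onto an initial part of the spine of $T_{q'}$, and the label of $v_q$ yields $q=q'$.

Now consider labeled paths. Those with a word of the form $a_ia_{i+1}\dots a_j$ form a wqo, even if the last edge has to be mapped onto the last edge. Indeed, compare the numbers $i$ and the labels of the first vertex and the last two vertices, and apply Higman's theorem to the other vertices. The resulting mapping decreases no index, and the image of a stretched edge ends with a strictly larger index.

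Put $\mathbf b_j:=s\,a_1\dots a_j$. Every downward path consists of three possibly empty parts: a path of the kind just considered, a path with a word $\mathbf b_{j_1}\dots\mathbf b_{j_n}$ where $j_1>\dots>j_n\geq1$, and an edge with label $s$. So it suffices to treat the middle parts, and we can assume $n\geq2$. Cut such a part into its $n$ segments, each with both of its endpoints. For $r>1$, attach the number $j_{r-1}$ to the $r$-th segment as an additional label. By Higman's theorem, every infinite sequence of middle parts has two members such that the segments of the earlier one embed, in order, into segments of the later one. Here first and last segments correspond, last edges are mapped onto last edges, and the attached numbers do not decrease.

Suppose that the images of the segments $r$ and $r+1$ are not adjacent. Then we prolong the image of the last edge of segment $r$, which has label $a_{j_r}$, down to the first vertex of the image of segment $r+1$. The new image begins with some $a_i$ and ends with some $a_k$. We have $k\geq j_r$ because of the attached numbers, and $i>k$ because the segments become shorter. So the gap-condition is satisfied.
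\end{proof}

We leave three questions open. The first is the exact strength of Theorem~\ref{main}, and in particular whether it exceeds that of \Kriz's theorem. The second is whether the theorem remains true for better-quasi-orders. The third, which leads back to \cite{RVW}, is how the maximal order type of $\TT(A,Q)$ can be bounded in terms of those of $\SQ(A)$ and $Q$.

\end{document}
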